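\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Credible Sealed-Bid Auctions with Quantum Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study auctions run by a seller who breaks her own rules whenever no bidder can tell. The trilemma of Akbarpour and Li says that a revenue-optimal auction cannot be sealed-bid, strategy-proof and credible at once. Known ways around it use interaction, cryptographic assumptions and deposits. We show that quantum bids remove the need for all three, at an arbitrarily small cost in revenue.

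We first study sealed bids. For independent finitely supported values and any matroid constraint, we give a sealed-bid quantum auction that is exactly strategy-proof, exactly credible, and earns a $(1-\eps)$-fraction of the optimal revenue. The seller simply returns each winner's bid, and the winner checks that it was not read beyond the price. We show that $\eps$ cannot be zero, that classical auctions lose a constant fraction, and that the dependence on $\eps$ of the seller's risk of being caught is optimal.

We then give two extensions:
\begin{itemize}
\item Exactly optimal revenue is possible if, with probability at most $\eps$, some bidders are contacted again.
\item Every truthful mechanism, including multi-item mechanisms with lotteries, has a credible sealed-bid approximation with $\eps$-dominant strategies, if transfers may have either sign.
\end{itemize}
\end{abstract}

\section{Introduction}

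We study auctions whose seller cannot commit to her own rules. She talks to each bidder privately, and she deviates whenever this raises her revenue and leaves every bidder with an innocent explanation of what he saw. An auction is \emph{credible} if no such deviation exists~\cite{AL20}. The second-price auction is not credible: having opened the envelopes, the seller can tell the winner that the runner-up bid just below him.

Akbarpour and Li~\cite{AL20} showed that this problem cannot be designed away. Among optimal auctions in which only the winner pays, the first-price auction is the only one that is credible and sealed-bid, and the ascending auction is the only one that is credible and strategy-proof. None has all three properties.

A line of work has since tried to get around this \emph{trilemma}. Ferreira and Weinberg~\cite{FW20} give a credible, strategy-proof, optimal auction with two rounds, for values with monotone hazard rate. Essaidi, Ferreira and Weinberg~\cite{EFW22} handle general i.i.d.\ values with a constant expected number of rounds. With a public ledger, these constructions extend to strongly regular values in two rounds~\cite{CFK24} and to matroid constraints~\cite{GZ25}. All of them face two barriers.
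\begin{itemize}
\item \textbf{Interaction.} Every bidder must act at least twice, once to commit and once to open. So none of these auctions is sealed-bid.
\item \textbf{Assumptions.} The seller must be computationally bounded, and the bidders must post deposits.
\end{itemize}
This leaves the original problem open outside the classical model:
\begin{quote}
Can a sealed-bid auction be strategy-proof, credible against an unbounded seller, and as profitable as Myerson's auction?
\end{quote}
We answer this question for quantum bids. The revenue can be arbitrarily close to Myerson's, and in general it cannot be equal.

\subsection{Our Contributions}

We keep the model of~\cite{AL20} and allow messages to be quantum (Section~\ref{sec:model}). There is no trusted party, broadcast channel or prior entanglement. Except in Theorem~\ref{thm:general}, there are $n$ independent bidders, each has $K$ possible values in $[0,U]$, and the winners must form an independent set of a matroid. This includes selling one item or several identical items. We write $\OPT$ for the optimal Bayesian revenue. An auction is \emph{standard} if only winners pay and, on the path of play, each winner's payment is between zero and his value.

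\subsubsection{Sealed Bids}

\begin{theorem}[Credible and strategy-proof sealed bids]\label{thm:static}
For every prior, every matroid and every $\eps\in(0,1/2]$, there is a standard sealed-bid quantum auction that is strategy-proof, is credible, and earns at least $(1-\eps)\OPT$. Each bidder sends $\lceil\log_2K\rceil$ qubits and keeps one.
\end{theorem}

Credibility only concerns deviations that are never caught. One might worry that some other deviation is very profitable and almost never caught. Our next result rules this out.

\begin{theorem}[Gains require risk, short version]\label{thm:robust-short}
Fix the prior. In the auction of Theorem~\ref{thm:static}, a seller who charges at most $U$ per bidder and is caught by $\Delta$ bidders in expectation gains at most $O(\sqrt{\Delta/\eps})$.
\end{theorem}

Both theorems are tight in the following sense, and quantum communication is essential for them.

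\begin{theorem}[Lower bounds, short version]\label{thm:lower-short}
There is a single-item, two-bidder prior for which standard strategy-proof sealed-bid auctions satisfy the following.
\begin{itemize}
\item A credible classical auction earns at most $\frac{26}{27}\OPT$.
\item No credible quantum auction earns $\OPT$. Moreover, if a quantum auction earns $(1-\eps)\OPT$, the seller can gain $\frac14-O(\sqrt\eps)$ while being caught with probability $O(\eps)$.
\end{itemize}
\end{theorem}

\subsubsection{Exact Optimality and General Mechanisms}

The last $\eps$ of revenue can be recovered with a vanishing amount of interaction.

\begin{theorem}[Optimal revenue in $1+\eps$ expected rounds]\label{thm:exact}
For every prior, every matroid and every $\eps\in(0,1)$, there is a standard quantum auction that is strategy-proof, is credible, and earns exactly $\OPT$. After the sealed bids, all bidders together send at most $\eps$ further messages in expectation.
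\end{theorem}

Our last result leaves single-parameter settings. It applies, for instance, to the VCG mechanism and to revenue-optimal dominant-strategy multi-item auctions.

\begin{theorem}[All truthful mechanisms, short version]\label{thm:general-short}
Every dominant-strategy, individually rational mechanism with nonnegative payments and finite independent types can be approximated to within $\eps$ by a credible sealed-bid quantum auction with $\eps U$-dominant strategies.
\end{theorem}

Theorem~\ref{thm:general-short} has a caveat. Losers may pay, transfers can be large and of either sign, and individual rationality holds only in the interim sense.

We also note what we do not prove. Our exact statements are for finite supports, whereas~\cite{FW20,EFW22,CFK24,GZ25} treat continuous priors. For such priors we obtain the optimal revenue on a price grid (Section~\ref{sec:exact}). We assume noiseless quantum channels. We leave open whether exactly optimal revenue is possible in a constant \emph{worst-case} number of rounds greater than one.

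\subsection{Key Takeaway: Certifying What the Seller Did Not Learn}

A cryptographic commitment keeps a bid from the seller until she has fixed the price, so it has to be opened by a second message. A quantum bid can be handed over at once, because the seller can later prove how little of it she read.

\paragraph*{Core conceptual idea: spot-checking the seller.}
Our starting point is the protocol of Rubinstein and Zhou~\cite{RZ25}, which saves communication between a trusted seller and one strategic buyer. The buyer encodes a distribution $q$ in the amplitudes $\sqrt{q(s)}$ of a quantum state. The seller usually samples from this state. Occasionally she requests the classical description of $q$ and tests the state against it.

We reverse the roles. The bidder encodes his mixed strategy, and the \emph{seller} supplies a classical description of the measurement that she claims to have made. The bidder tests the returned state against this description. If the seller always passes, the probability of her announcement depends on the bid exactly as she claimed, up to a constant factor (Lemma~\ref{lem:receipt}). The rare classical fallback of~\cite{RZ25} reappears in Theorem~\ref{thm:exact}. Theorem~\ref{thm:lower-short} parallels their result that rare checks need large penalties.

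\subsection{Additional Related Works}

Two arguments that we use are due to~\cite{AL20}: the ascending auction is credible because every safe deviation from it is still incentive compatible, and a credible classical sealed-bid auction must be pay-as-bid. Ascending auctions for matroids are due to~\cite{BdVSV11}. Milgrom and Segal~\cite{MS20} relate clock auctions to the privacy of winners, which is the property that our bidders verify. Credible multi-item auctions that are not truthful appear in~\cite{DFLSV20}, and recent impossibility results include~\cite{BSY25,NO26}.

Detecting a curious party by asking for a state back is the idea behind bit escrow~\cite{ATVY00}, cheat-sensitive commitment~\cite{HK04} and quantum private queries~\cite{GLM08}. Lemma~\ref{lem:receipt} is an elementary case of the principle that information causes disturbance (see~\cite{KI02}). Earlier quantum auctions aim at privacy and integrity of the bids~\cite{HHC07,ATP21,HH26}. In particular, Hogg, Harsha and Chen~\cite{HHC07} place bids in superposition in a first-price auction. To our knowledge, none of these works addresses credibility or the trilemma.

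\subsection{Organization}
Sections~\ref{sec:quantum} and~\ref{sec:md} contain preliminaries, Section~\ref{sec:model} the model, and Section~\ref{sec:overview} an overview of the proofs. Part~\ref{part:one} proves Theorems~\ref{thm:static}--\ref{thm:lower-short}, and Part~\ref{part:two} proves Theorems~\ref{thm:exact} and~\ref{thm:general-short}.

\section{Preliminaries I: Quantum}\label{sec:quantum}

All registers are finite-dimensional. An \emph{instrument} is a finite family of Kraus operators $X_{t,j}$ with $\sum_{t,j}X_{t,j}^\dagger X_{t,j}=I$. The outcome $t$ is announced and $j$ is not. Suppose that two pure states are at Euclidean distance at most $d$ and undergo the same process. Then the resulting outcome distributions are at total variation distance at most $d$, and the square roots of the two probabilities of any event differ by at most $d$.

\paragraph{Encoded bids}
Let $\Sigma$ be a finite alphabet. Suppose that each type $k$ of a bidder has a distribution $q_k$ over $\Sigma$, and that every symbol is in the support of some $q_k$. Type $k$ prepares
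\begin{equation}\label{eq:state}
\ket{\psi_k}=\sum_{s\in\Sigma}\sqrt{q_k(s)}\,\ket{s}_B\ket{s}_R ,
\end{equation}
sends the register $B$, and keeps $R$. His \emph{symbol} is the result of measuring $R$ in the standard basis. This measurement commutes with all operations outside $R$, so we may condition on the symbol when computing the probabilities of the seller's announcements. Given symbol $s$, the seller holds $\ket s$, whatever the type is.

For $\lambda:\Sigma\to[0,1]$, let $A_\lambda=\sum_s\sqrt{\lambda(s)}\proj s$. Two symbols are \emph{adjacent} if some $q_k$ is positive on both. We call $\lambda$ \emph{connected} if its support induces a connected graph.

\begin{lemma}[Receipt lemma]\label{lem:receipt}
Let $\lambda$ be connected, and let $t$ be an outcome of an instrument on $B$. Suppose that for every type $k$, the unnormalized state of $BR$ after outcome $t$ is supported on the span of $(A_\lambda\otimes I)\ket{\psi_k}$. Then there is a constant $c\ge0$ such that $\Pr[t\mid s]=c\,\lambda(s)$ for all $s\in\Sigma$.
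\end{lemma}

\begin{proof}
Let $X=X_{t,j}$. For every $k$ there is a scalar $a_k$ with $(X\otimes I)\ket{\psi_k}=a_k(A_\lambda\otimes I)\ket{\psi_k}$. Comparing the coefficients of $\ket s_R$ gives
\[
X\ket s=a_k\sqrt{\lambda(s)}\ket s\qquad\text{whenever }q_k(s)>0.
\]
So $X\ket s=0$ outside the support of $\lambda$. On the support, $X\ket s=a(s)\sqrt{\lambda(s)}\ket s$, where $a(s)=a(s')$ for adjacent $s,s'$. By connectivity, $X$ is a scalar multiple of $A_\lambda$. Summing $\|X_{t,j}\ket s\|^2$ over $j$ proves the claim.
\end{proof}

\section{Preliminaries II: Mechanism Design}\label{sec:md}

Bidder $i$ has possible values $0\le v_{i,1}<\dots<v_{i,K}\le U$. His type $k_i\in[K]$ is drawn independently from $f_i$, where $f_i(k)\ge f_{\min}>0$. Utilities are quasilinear. Let $\OPT(f)$ be the largest revenue of a Bayesian incentive compatible, interim individually rational mechanism.

Put $F_i(p)=\sum_{k\ge p}f_i(k)$. Consider the least concave majorant of $(0,0)$ and the points $(F_i(p),v_{i,p}F_i(p))$. The \emph{ironed virtual value} $\varphi_i(k)$ is its slope on $[F_i(k+1),F_i(k)]$, and is non-decreasing in $k$. The majorant is concave with values in $[0,U]$, so
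\begin{equation}\label{eq:iron}
v_{i,p}F_i(p)\le\sum_{k\ge p}f_i(k)\varphi_i(k),
\qquad
\sum_kf_i(k)|\varphi_i(k)|\le2U .
\end{equation}

\begin{fact}[\cite{Mye81}; see \cite{Elk07} for finite supports]\label{fact:myerson}
$\OPT(f)=\E[\max_S\sum_{i\in S}\varphi_i(k_i)]$, where $S$ ranges over the feasible sets. This revenue is attained by \emph{Myerson's auction}. It scans the bidders with $\varphi_i(k_i)>0$ in decreasing order of $\varphi_i(k_i)$, breaking ties by index, and accepts each one if this is feasible. A winner pays the lowest of his values with which he would still win.
\end{fact}

\begin{lemma}[Posted-price form]\label{lem:posted}
Let $b_i\sim f_i$ be independent. Consider a random feasible set of winners in which each winner $i$ pays one of the prices $v_{i,p}$ and losers pay nothing. Suppose that there are constants $c_{i,p}\ge0$ with
\[
\Pr[i\text{ wins at price }v_{i,p}\mid b_i=b]=c_{i,p}\one[b\ge p]\qquad\text{for all }i,p,b.
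\]
Then the expected revenue is at most $\OPT(f)$.
\end{lemma}

\begin{proof}
Bidder $i$ pays $\sum_pc_{i,p}v_{i,p}F_i(p)$ in expectation. By~\eqref{eq:iron} this is at most $\E[\varphi_i(b_i)\one[i\text{ wins}]]$. Sum over $i$ and apply Fact~\ref{fact:myerson}.
\end{proof}

\paragraph{The clock}
Myerson's auction can be computed from questions of the form ``is $b_i\ge\ell$?''~\cite{BdVSV11}. We use the following version, in which a bidder who answers no is rejected.
\begin{enumerate}
\item For each $i$, let $\ell_i$ be the first level with $\varphi_i(\ell_i)>0$, and ask whether $b_i\ge\ell_i$. If there is no such level, reject $i$.
\item While the remaining bidders contain a circuit, choose one by a fixed rule. Let $i$ be its member with the least $\varphi_i(\ell_i)$, with ties ordered as in Fact~\ref{fact:myerson}. If $\ell_i=K$, reject $i$. Otherwise increase $\ell_i$ by one and ask whether $b_i\ge\ell_i$.
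\item Each remaining bidder $i$ wins and pays $v_{i,\ell_i}$.
\end{enumerate}
A bidder rejected in step~2 is, under the true bids, the last-scanned member of a circuit. So Myerson's auction rejects him too. The final set is thus an independent set of bidders with positive $\varphi_i(b_i)$ that contains Myerson's winners. Those winners form a maximal such set, so the two sets are equal. A winner would cause the same run with any bid of at least $\ell_i$, and would be rejected with any lower bid. So the prices also agree.

\section{Quantum Auctions with a Strategic Seller}\label{sec:model}

An auction consists of an \emph{official} strategy for the seller and a \emph{suggested} strategy for each type of each bidder. First, every bidder sends the seller one message. She may then contact bidders privately, and each contact is answered by one more message. Finally she chooses a feasible outcome and payments. She tells each bidder his own outcome and payment, and may send him a classical or quantum \emph{receipt}. Bidders see only their own exchanges, without timing information, and share no randomness or entanglement. Everyone is computationally unbounded.

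The auction is \emph{sealed-bid} if there are no contacts after the first messages. It is \emph{strategy-proof} if, against the official seller, each suggested strategy is a best response to all strategies of the other bidders.

A bidder's \emph{view} is the classical and quantum state that he holds at the end of his suggested strategy. Let $\mathcal V_{i,k}$ be the support of the view of bidder $i$ with type $k$ under the official strategy, averaged over the other types. The bidder can test whether his view lies in $\mathcal V_{i,k}$. If it does not, we say that he raises an \emph{alarm}. An honest seller never causes an alarm, and alarms have no effect on the outcome.

\begin{definition}[Credibility]
A seller's strategy is \emph{safe} if it causes no alarm, with probability one, when the bidders follow their suggested strategies. An auction is \emph{credible} if no safe strategy has higher expected revenue than the official one.
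\end{definition}

When all messages are classical, $\mathcal V_{i,k}$ consists of the observations that have an innocent explanation, and this is the definition of~\cite{AL20}.

When we analyze bidder $i$, we treat the other bidders, with their random types, as part of the seller. Types are independent, so this combined party does not depend on $k_i$. In a sealed-bid auction it is just an instrument acting on $i$'s message.

\section{Technical Overview}\label{sec:overview}

\subsubsection*{Technical highlights: sealed bids}
The seller can run the clock on a quantum bid, answering each question by a two-outcome measurement. She then learns only that the winner's bid is at least the price. This is useless if the bid is a basis state, which she can read without leaving a trace. So different types must use overlapping symbols.

Such overlap appears to conflict with strategy-proofness. However, all prices lie on the list of values, so type $k$ is \emph{exactly} indifferent between bidding $k$ and bidding $k-1$. We let him put a small amplitude on $k-1$. A seller who reads the bid $b$ and charges $v_{i,b}$ now fools type $b$, but is caught by type $b+1$. These overlaps link all winning bids into a path, and the receipt lemma turns every safe deviation into a random posted price.

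\subsubsection*{Technical highlights: lower bounds}
In a nearly optimal auction, the outcome against a suitable opponent nearly reveals a bidder's type. The seller can simulate that opponent to learn the type with little disturbance, and then invent the most profitable competitor.

\subsubsection*{Technical highlights: the two extensions}
To lose no revenue, we replace the lower bid by the instruction ``I accept up to level $r$; call me if you need more,'' where $r$ is independent of the type. To handle general mechanisms, we add two dummy symbols that all types share. They force the seller to balance her charges against her rebates, which makes her revenue the same under every safe strategy.

\part{Sealed bids}\label{part:one}

\section{A Credible and Strategy-Proof Sealed-Bid Auction}\label{sec:static}

\begin{theorem*}[Theorem~\ref{thm:static} restated]
For $\eps\in(0,1/2]$, there is a standard, strategy-proof and credible sealed-bid quantum auction with revenue at least $(1-\eps)\OPT(f)$. Each bidder sends $\lceil\log_2K\rceil$ qubits and keeps one.
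\end{theorem*}

\paragraph{Bidder's suggested strategy}
The alphabet is $[K]$, and we call bidder $i$'s symbol his \emph{bid} $b_i$. He uses the encoding~\eqref{eq:state} with
\[
\ket{\psi_1}=\ket{1,1},\qquad
\ket{\psi_k}=\sqrt{1-\eps}\,\ket{k,k}+\sqrt\eps\,\ket{k-1,k-1}\quad(k\ge2).
\]
For each type, $R$ is supported on at most two dimensions and so fits in one qubit. Let $g_i=\sum_kf_i(k)q_k$ be the distribution of $b_i$. It has full support. We regard $g$ as a prior in which bid $b$ has value $v_{i,b}$.

\paragraph{Seller's strategy}
Let $\Pi_\ell=\sum_{s\ge\ell}\proj s$. The seller runs the clock for the prior $g$. She answers the question ``is $b_i\ge\ell$?'' by applying the measurement $\{\Pi_\ell,I-\Pi_\ell\}$ to $B_i$. At the end she returns $B_i$ to every winner $i$.

\paragraph{Strategy-proofness}
All her measurements are diagonal. So, whatever states the bidders send, the outcome is distributed as if she measured all bids first and ran Myerson's auction for $g$.

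Fix the other bids. Either $i$ cannot win, or there is a threshold $p$ such that bid $b$ gives type $k$ the utility $(v_{i,k}-v_{i,p})\one[b\ge p]$. The bid $k$ is optimal. The bid $k-1$ changes the outcome only if $p=k$, and then both bids give utility zero. Hence the suggested state is a best response. The auction is standard because a winner has $p\le b_i\le k$.

\paragraph{Credibility}
Consider the official strategy and condition on all measurement results. The state is then a product over the bidders. The register of a winner at price $v_{i,p}$ has been hit only by projectors $\Pi_\ell$ with $\ell\le p$, the last of which is $\Pi_p$. So a view that raises no alarm has one of two forms:
\begin{itemize}
\item the bidder loses and pays nothing; or
\item he wins at a price $v_{i,p}$ with $p\le k$, and $BR$ is in the state $(\Pi_p\otimes I)\ket{\psi_k}$, normalized.
\end{itemize}
We have $\Pi_p=A_\lambda$ for $\lambda(s)=\one[s\ge p]$. This $\lambda$ is connected, because type $s$ makes $s-1$ and $s$ adjacent. For any safe strategy, Lemma~\ref{lem:receipt} therefore gives
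\[
\Pr[i\text{ wins at price }v_{i,p}\mid b_i=b]=c_{i,p}\one[b\ge p].
\]
The bids are independent with distribution $g$. By Lemma~\ref{lem:posted} the revenue is at most $\OPT(g)$, which is the official revenue.

This argument uses only the two forms above. It therefore also covers a seller who invents bidders, misreports their priors, or claims that they stayed silent, as in~\cite{FW20}.

\paragraph{Revenue}
It remains to show that $\OPT(g)\ge(1-\eps)\OPT(f)$. Given bids $b\sim g$, draw each $k_i'$ from the conditional distribution of $i$'s type given $b_i$. Then $k'\sim f$ and $k_i'\ge b_i$. Let $p_i$ be $i$'s threshold against $k'_{-i}$ in Myerson's auction for $f$. Sell to $i$ at price $v_{i,p_i}$ if this threshold exists and $b_i\ge p_i$.

The buyers are a subset of Myerson's winners at $k'$, so they are feasible. Also, $p_i$ is independent of $b_i$, so Lemma~\ref{lem:posted} applies to the prior $g$. Since $\Pr[b_i\ge p]\ge(1-\eps)F_i(p)$ for every $p$,
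\[
\OPT(g)\ge(1-\eps)\sum_i\E[v_{i,p_i}F_i(p_i)]=(1-\eps)\OPT(f),
\]
where a term is zero if the threshold does not exist. This proves Theorem~\ref{thm:static}.\qed

\section{Sellers Who Risk Being Caught}

\begin{theorem}[Full version of Theorem~\ref{thm:robust-short}]\label{thm:robust}
In the auction of Section~\ref{sec:static}, consider any seller's strategy that charges each bidder at most $U$ and causes $\Delta$ alarms in expectation. Its revenue is at most
\[
\OPT(g)+15U\sqrt{\frac{nK\Delta}{\eps f_{\min}}}.
\]
\end{theorem}

In particular, if every alarm costs the seller $C$, say in reputation, then her net gain is at most $57nKU^2/(C\eps f_{\min})$.

\begin{proof}
Fix a bidder, drop his index, and let $\delta$ be the probability of his alarm. For each $p$, consider the outcome in which he wins at price $v_p$ and gets the register $B$ back. Collect its Kraus operators into one linear map $V_p:B\to B\otimes J$, where $J$ records the unannounced index. Then $w_p(s)=\|V_p\ket s\|^2$ is the probability of this outcome given bid $s$, and $\sum_pw_p(s)\le1$. Write
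\[
V_p\ket s=\ket s\otimes a_{p,s}+e_{p,s},\qquad e_{p,s}\perp\ket s\otimes J .
\]

For type $k$, everything orthogonal to $(\Pi_p\otimes I)\ket{\psi_k}\otimes J$ raises an alarm. This includes the following components of $(V_p\otimes I)\ket{\psi_k}$, the first of which is orthogonal to the other two.
\begin{itemize}
\item The component $\sqrt{q_k(k)}\,e_{p,k}\otimes\ket k_R$, of squared norm at least $(1-\eps)\|e_{p,k}\|^2$.
\item If $k<p$, the component along $\ket{k,k}$, of squared norm at least $(1-\eps)\|a_{p,k}\|^2$.
\item If $k>p$, the component along $\sqrt\eps\ket{k,k}-\sqrt{1-\eps}\ket{k-1,k-1}$, of squared norm $\eps(1-\eps)\|a_{p,k}-a_{p,k-1}\|^2$.
\end{itemize}
Each type has probability at least $f_{\min}$, and $\eps(1-\eps)\ge\eps/2$. Hence
\[
\sum_{p,k}\Big(\|e_{p,k}\|^2+\one[k<p]\,\|a_{p,k}\|^2+\one[k>p]\,\|a_{p,k}-a_{p,k-1}\|^2\Big)\le\frac{2\delta}{\eps f_{\min}} .
\]
Put $d=\sqrt{2K\delta/(\eps f_{\min})}$. Telescoping $a_{p,s}-a_{p,p}$ and using Cauchy--Schwarz, we get for every $s$
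\[
\sum_p\big\|V_p\ket s-\one[s\ge p]\,\ket s\otimes a_{p,p}\big\|^2\le d^2 .
\]
Let $c_p=\|a_{p,p}\|^2$. We use $\big|\|u\|^2-\|u'\|^2\big|\le\|u-u'\|\,(2\|u\|+\|u-u'\|)$ and Cauchy--Schwarz again, to obtain
\begin{equation}\label{eq:close}
\sum_p\big|w_p(s)-c_p\one[s\ge p]\big|\le2d+d^2 .
\end{equation}

Let $\varphi$ be the ironed virtual value for $g$, and let $x$ indicate that one of the outcomes $V_p$ occurs. We claim that the bidder's expected payment is at most $\E[\varphi(b)x]+10Ud$. If $d>1$, this holds because the payment is at most $U$ and $\E[\varphi(b)x]\ge-2U$.

Suppose that $d\le1$. By~\eqref{eq:iron}, $\sum_sg(s)(v_p-\varphi(s))\one[s\ge p]\le0$ for every $p$. So~\eqref{eq:close} gives
\[
\sum_sg(s)\sum_p(v_p-\varphi(s))\,w_p(s)\le3d\sum_sg(s)\,(U+|\varphi(s)|)\le9Ud .
\]
Any other nonzero payment raises an alarm, so such payments contribute at most $U\delta\le Ud$. This proves the claim.

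Finally, the bidders with $x_i=1$ form a feasible set, so $\sum_i\E[\varphi_i(b_i)x_i]\le\OPT(g)$. The theorem follows from $\sum_id_i\le\sqrt{2nK\Delta/(\eps f_{\min})}$ and $10\sqrt2<15$.
\end{proof}

\section{Lower Bounds for Sealed-Bid Auctions}

There is one item. Bidder~1's value is uniform on $\{2,3\}$ and bidder~2's value is uniform on $\{1,2\}$. We call each bidder's types $L$ and $H$. The virtual values are $1,3$ for bidder~1 and $0,2$ for bidder~2, so $\OPT=9/4$.

\begin{theorem}[Full version of Theorem~\ref{thm:lower-short}]\label{thm:lower}
Consider a standard, strategy-proof, sealed-bid auction with revenue $9/4-\gamma$ for this prior.
\begin{enumerate}
\item[(a)] If all messages and receipts are classical and the auction is credible, then $\gamma\ge1/12$.
\item[(b)] Some seller's strategy gains at least $1/4-7\gamma-9\sqrt\gamma$ and causes at most $32\gamma$ alarms in expectation. In particular, the auction is not credible if $\gamma=0$.
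\end{enumerate}
\end{theorem}

Part~(a) allows all parties to randomize. Part~(b) shows that deterring a fixed small gain requires a cost of $\Omega(1/\eps)$ per alarm, which matches Theorem~\ref{thm:robust}.

\begin{proof}
For types $k,l$ of bidders~1 and~2, let $x_{kl}$ be bidder~1's probability of winning and $\pi_{kl}$ his expected payment. Individual rationality gives $\pi_{Ll}\le2x_{Ll}$. Since type $H$ can imitate type $L$, we get $\pi_{Hl}\le3x_{Hl}-x_{Ll}$. Let $\sigma=3x_{HH}-x_{LH}-\pi_{HH}\ge0$.

The same argument for bidder~2 shows that, against type $k$, the payments of his two types sum to at most twice the winning probability of his type $H$. This is at most $2(1-x_{kH})$. Adding all payments over the four profiles gives
\begin{equation}\label{eq:gap}
(1-x_{LL})+3(1-x_{HL})+x_{LH}+(1-x_{HH})+\sigma\le4\gamma .
\end{equation}
All terms on the left are nonnegative. Therefore
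\begin{equation}\label{eq:spread}
\pi_{HH}-\pi_{HL}\ge(3x_{HH}-x_{LH}-\sigma)-(3x_{HL}-x_{LL})\ge1+3(1-x_{HL})-12\gamma .
\end{equation}

\paragraph{Part (a)}
For a message $s$ of bidder~1, let $\pi(s)$ be the highest price that he pays with positive probability after sending $s$ and winning. Set $\pi(s)=0$ if $s$ never wins. Whenever he wins with $s$, the seller can charge $\pi(s)$ and attach a receipt that officially accompanies this price. This is safe. Indeed, given $s$, his official outcome and receipt are independent of his type and private coins, and bidder~2's view is unchanged. So in a credible auction, a win with $s$ always costs $\pi(s)$, and $\pi(s)\le3$.

Let $x(s,l)$ be the probability that $s$ wins against type $l$. With $s$ drawn from the strategy of type $H$,
\[
\pi_{HH}-\pi_{HL}=\E_s\big[\pi(s)\,(x(s,H)-x(s,L))\big]\le3(1-x_{HL}).
\]
Together with~\eqref{eq:spread}, this gives $\gamma\ge1/12$.

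\paragraph{Part (b)}
First suppose that the seller is told bidder~1's type. If it is $L$, she follows the rules. If it is $H$, she runs the official strategy twice. The first run has the real bidder~1 and a simulated bidder~2 of type $H$. The second has the real bidder~2 and a simulated bidder~1 of type $H$. Bidder~1 gets his outcome, payment and receipt from the first run. Bidder~2 loses, pays nothing, and gets his receipt from the second run.

Bidder~1 never raises an alarm. Bidder~2 can raise one only if he won the second run, which has probability at most $1-x_{Hl}\le4\gamma$. Given that bidder~1 has type $H$, the seller gains $(\pi_{HH}-\pi_{HL})/2\ge1/2-6\gamma$ from him and forgoes at most $8\gamma$ from bidder~2. Her expected gain is thus at least $1/4-7\gamma$.

Now we remove the hint. Let $E$ be the measurement operator, on bidder~1's message, of the event that he wins an official run against a simulated type $H$. By~\eqref{eq:gap}, the measurement $\{E,I-E\}$ identifies either type with error at most $4\gamma$. The seller applies it with Kraus operators $\sqrt E$ and $\sqrt{I-E}$, and uses the result as the hint. She caps all prices at $3$, which does not affect the hinted strategy.

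Fix the types, purify the bidders' state to $\ket\psi$, and let $E'$ be the operator of the correct result. Compare the state after the measurement, with the result kept in a register, to $\ket\psi$ with the correct hint in that register. Since $(1-\sqrt z)^2\le1-z$ on $[0,1]$, their squared distance is
\[
\|(I-\sqrt{E'})\ket\psi\|^2+\|\sqrt{I-E'}\ket\psi\|^2\le8\gamma .
\]
So the revenue falls by at most $3\sqrt{8\gamma}\le9\sqrt\gamma$. The two alarms have probabilities at most $8\gamma$ and $(\sqrt{4\gamma}+\sqrt{8\gamma})^2\le24\gamma$.
\end{proof}

\part{Exact optimality and general mechanisms}\label{part:two}

\section{Optimal Revenue in $1+\eps$ Expected Rounds}\label{sec:exact}

\begin{theorem*}[Theorem~\ref{thm:exact} restated]
For $\eps\in(0,1)$, there is a standard, strategy-proof and credible quantum auction with revenue $\OPT(f)$, in which the bidders send at most $\eps$ messages in expectation after their sealed bids.
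\end{theorem*}

\paragraph{Bidder's suggested strategy}
Let $\eta=\eps/(nK)$. The alphabet is $\{1,\dots,K\}\cup\{1^*,\dots,K^*\}$, and the symbols $r$ and $r^*$ both have \emph{level} $r$. Let the \emph{cutoff} $r$ equal each of $1,\dots,K$ with probability $\eta/K$, and equal $\infty$ otherwise. Let $q_k$ be the distribution of the symbol that is $r^*$ if $r\le k$, and is $k$ otherwise. Its level is $\min(k,r)$.

Type $k$ uses the encoding~\eqref{eq:state}. If the seller calls him, he measures $R$ and records the result. He then answers each question ``is your type at least $\ell$?'' truthfully.

\paragraph{Seller's strategy}
Let $\Pi_\ell$ project onto the symbols of level at least $\ell$. The seller runs the clock for $f$ and answers its questions by measuring $\{\Pi_\ell,I-\Pi_\ell\}$. If this fails for bidder $i$, she measures $B_i$ completely. If the symbol is unstarred, the answer is no. If it is $r^*$, she \emph{calls} the bidder: she announces $r$, and puts the current question and all later ones to him directly. Silence counts as no. Winners who were not called get their registers back.

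\paragraph{Revenue and rounds}
The level of a symbol never exceeds the type, and an unstarred symbol equals the type. So every question is answered correctly, and the outcome is that of Myerson's auction. A bidder is called with probability at most $\eta$, and then answers at most $K$ questions. The expected number of further messages is at most $nK\eta=\eps$.

\paragraph{Strategy-proofness}
Fix the strategies of the others. Bidder $i$ affects them only through the answers recorded for him. Consider the run in which all these answers are yes. Every strategy of $i$ follows this run until a no is recorded, and then he loses. If he is rejected in this run, all strategies give utility zero. Otherwise he wins it at some price $v_{i,p}$, and every strategy gives $v_{i,k}-v_{i,p}$ or zero. The suggested strategy gets the larger of the two.

\paragraph{Credibility}
Fix a safe strategy and a bidder $i$. Losers pay nothing, and there are two ways to win at price $v_{i,p}$ without an alarm.

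In the first, the bidder is not called and holds $(\Pi_p\otimes I)\ket{\psi_k}$. The indicator of the symbols of level at least $p$ is connected, because each of them is used by a type that also uses $p^*$. By Lemma~\ref{lem:receipt}, type $k$ wins in this way with probability
\[
c\cdot\Pr[\min(k,r)\ge p]=c\cdot\Pr[r\ge p]\cdot\one[k\ge p],
\]
for a constant $c$ that does not depend on $k$.

In the second, he is called with some $r<p$, finds $r^*$ in $R$, and answers yes to an increasing sequence of levels that ends at $p$. Fix $r$ and this sequence. Types $k<p$ never produce it. All types $k\ge p$ have the symbol $r^*$ with the same probability $\eta/K$. Given this symbol, they leave the seller with the same state $\ket{r^*}$ and give the same answers. So they all produce this event with the same probability.

Summing over both ways, type $k$ wins at price $v_{i,p}$ with probability $c_{i,p}\one[k\ge p]$. By Lemma~\ref{lem:posted} the revenue is at most $\OPT(f)$. This proves Theorem~\ref{thm:exact}.\qed

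\paragraph{Continuous values}
The proof did not use indifference between bids. For arbitrary independent values, fix a finite price grid that contains $0$, and let a bidder's type be his value rounded down. The auction is still exactly strategy-proof and credible, and it earns the optimal revenue for the rounded values.

\section{Sealed Bids for General Truthful Mechanisms}

Bidder $i$ now has a finite type set $T_i$, and types are independent with full support. There is a finite set of feasible outcomes, including a null outcome that all types value at zero. A type $t$ assigns a value $t(o)\in[0,U]$ to each outcome $o$.

Let $\mathcal M=(x,\pi)$ be a dominant-strategy incentive compatible mechanism. It has a randomized outcome rule $x$ and expected payments $\pi_i\in[0,U]$. We assume that truthful bidders have nonnegative expected utility at every type profile.

\begin{theorem}[Full version of Theorem~\ref{thm:general-short}]\label{thm:general}
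For every $\eps\in(0,1)$, there is an interim individually rational sealed-bid quantum auction, with transfers of magnitude $O(nU/\eps)$, such that:
\begin{enumerate}
\item[(a)] at every type profile, the outcome is drawn from $x$ with probability at least $1-\eps$, and the expected revenue is at least $1-\eps$ times that of $\mathcal M$;
\item[(b)] each suggested strategy is within $\eps U$ of a best response to any strategies of the others;
\item[(c)] every safe strategy earns exactly the official revenue.
\end{enumerate}
\end{theorem}

\paragraph{Bidder's suggested strategy}
Let $\eta=\eps/(2n)$. Bidder $i$'s alphabet is $T_i\cup\{+,-\}$. Type $t$ uses the encoding~\eqref{eq:state}, where $q_t$ puts mass $1-\eta$ on $t$ and mass $\eta/2$ on each of $+$ and $-$. Let $g_i$ be the distribution of his symbol, averaged over types. Put $z(\pm)=\pm1$, and $z(t)=0$ for $t\in T_i$.

\paragraph{Seller's strategy}
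To \emph{read} a register is to measure it with the projectors $\proj t$, for $t\in T_i$, and $\proj{+}+\proj{-}$. The last result is denoted by $\bot$. Let $\mu$ denote the readings of the bidders other than $i$. Define
\[
\rho_i(s,\mu)=
\begin{cases}
(1-n\eta)\,\pi_i(s,\mu)&\text{if $s\in T_i$ and $\mu$ contains no $\bot$,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $\bar\rho_i(\mu)=\E_{s\sim g_i}[\rho_i(s,\mu)]$. Let $\phi_i=\E_\mu[\bar\rho_i(\mu)]$, where the expectation is under the prior and the suggested strategies. For $\sigma=\pm1$, put
\[
\lambda_{\mu,\sigma}(s)=\frac12+\sigma\cdot\frac{\rho_i(s,\mu)-\bar\rho_i(\mu)+\eta Uz(s)}{4U}.
\]
These two functions are positive and sum to one. The seller charges each bidder the fee $\phi_i$, and does one of the following.
\begin{itemize}
\item With probability $1-n\eta$, she reads all registers. If there is no $\bot$, she applies $x$ to the readings. Otherwise she chooses the null outcome.
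\item With probability $\eta$ for each $i$, she chooses the null outcome and reads the other registers to get $\mu$. She measures $B_i$ with the Kraus operators $A_{\lambda_{\mu,+1}}$ and $A_{\lambda_{\mu,-1}}$. On result $\sigma$, she charges $i$ an additional $2U\sigma/\eta$.
\end{itemize}
In both cases each register has been hit by one operator $A_\lambda$. She returns the register together with a description of $\lambda$.

\paragraph{Incentives and revenue}
All measurements are diagonal, so for any strategies we may condition on $i$'s symbol $s$ and on $\mu$. His expected payment is then
\[
\phi_i+2U\big(\lambda_{\mu,+1}(s)-\lambda_{\mu,-1}(s)\big)=\rho_i(s,\mu)+\eta Uz(s)+\big(\phi_i-\bar\rho_i(\mu)\big).
\]
The last term does not depend on $s$. Let $u(\mu)\in[0,U]$ be $1-n\eta$ times his truthful utility in $\mathcal M$ against $\mu$, or zero if $\mu$ contains $\bot$. Apart from the last term, any symbol gives him at most $u(\mu)+\eta U$, and the suggested state gives him $(1-\eta)u(\mu)$. The difference is at most $2\eta U\le\eps U$, which proves~(b). The last term has mean zero under the prior, so the auction is interim individually rational.

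The seller applies $x$ to the true types with probability $(1-n\eta)(1-\eta)^n\ge1-\eps$. Her revenue is $\sum_i\phi_i$, which is this same factor times the revenue of $\mathcal M$. This proves~(a).

\paragraph{Credibility}
Every $\lambda$ that the seller announces is connected. Its support is a single symbol, or $\{+,-\}$, or the whole alphabet, in which every other symbol is adjacent to $+$.

Fix a safe strategy and a bidder $i$. She must announce one of these functions $\lambda$, charge the corresponding payment, and leave him with the state $(A_\lambda\otimes I)\ket{\psi_t}$. By Lemma~\ref{lem:receipt}, she announces $\lambda$ on symbol $s$ with probability $c_\lambda\lambda(s)$. In particular,
\[
\sum_\lambda c_\lambda\lambda(+)=\sum_\lambda c_\lambda\lambda(-)=1 .
\]
If $\lambda$ comes from a reading, then $\lambda(+)=\lambda(-)$ and there is no additional charge. If $\lambda=\lambda_{\mu,\sigma}$, then $\lambda(+)-\lambda(-)=\sigma\eta/2$ and $\E_{s\sim g_i}[\lambda(s)]=1/2$. This announcement has probability $c_\lambda/2$, so it contributes $c_\lambda U\sigma/\eta$ to the expected additional charge. In total, the expected additional charge is
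\[
\frac{2U}{\eta^2}\sum_\lambda c_\lambda\big(\lambda(+)-\lambda(-)\big)=0 .
\]
Thus every safe strategy earns $\sum_i\phi_i$. This proves~(c) and completes the proof of Theorem~\ref{thm:general}.\qed

\end{document}
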